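\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hf}{\bar{\mathcal{H}}_f}
\newcommand{\bartheta}{\bar{\vartheta}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\begin{document}

\title[Haemers vs. Hedetniemi]{Haemers Versus Hedetniemi: The Fractional Haemers Bound of a Categorical Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedetniemi's identity for a graph parameter says that its value on a categorical product is the smaller of its values on the two factors. It holds for two of the standard upper bounds on Shannon capacity, the fractional chromatic number and the Lov\'asz $\vartheta$-function of the complement. We show that it is false for a third, the fractional Haemers bound of the complement $(\hf)$. The same graphs are counterexamples over every field, and the identity fails by a constant factor for arbitrarily large values. We also show that it never fails by more than a factor of two, and that it holds when one factor is complete or both factors are vertex transitive.
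\end{abstract}

\maketitle

\section{Introduction}

A coloring can be viewed as an assignment of diagonal idempotent matrices of rank one to the vertices of a graph, in which the matrices at the ends of each edge annihilate each other. If we allow diagonal idempotents of any rank, and measure the size of the matrices against their rank, we obtain the fractional chromatic number $\chi_f$. If we allow arbitrary idempotents over a field, we obtain the fractional Haemers bound of the complement, which we denote by $\hf$. This strengthening of Haemers' bound on Shannon capacity~\cite{Haemers} is due to Blasiak~\cite{Blasiak}, and was developed by Bukh and Cox~\cite{BukhCox}.

Our subject is the behavior of $\hf$ on the categorical product $G \times H$. We say that a parameter $f$ satisfies \emph{Hedetniemi's identity} if
\[f(G \times H) = \min\{f(G), f(H)\}\]
for all graphs $G$ and $H$. Shitov~\cite{Shitov} showed that the chromatic number does not, and Zeiss~\cite{ZeissQuantum} did the same for the quantum chromatic number. For the standard real valued relaxations the answers have been positive. The identity was proved for $\chi_f$ by Zhu~\cite{Zhu}, for the Lov\'asz $\vartheta$-function of the complement $(\bartheta)$ by Godsil, Roberson, \v{S}\'amal, and Severini~\cite{GRSS}, and for the vector chromatic number in~\cite{GRRSV}.

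The parameters $\chi_f$, $\bartheta$, and $\hf$, together with the projective rank, are the classical members of Zuiddam's asymptotic spectrum of graphs~\cite{Zuiddam}, a family of parameters whose pointwise minimum is the Shannon capacity. The problem of which members of the spectrum satisfy Hedetniemi's identity comes from work of Simonyi~\cite{Simonyi}; see also~\cite{CsonkaSimonyi}. Recently Zeiss~\cite{ZeissShannon} disproved the identity for Shannon capacity, and for certain members of the spectrum obtained by Vrana's interpolation~\cite{Vrana}. That argument does not decide the case of $\hf$, which to our knowledge has remained open over every field. We settle it, and obtain the following picture:
\begin{itemize}
\item Hedetniemi's identity is false for $\hf$ over every field, and it fails by a constant factor for arbitrarily large values.
\item It is always true up to a factor of two.
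\item It is true if one factor is complete, or if both are vertex transitive.
\end{itemize}

For complete factors we use the idea of~\cite{GRSS}, which is to study $G \times H$ alongside the Cartesian product $G \cart H$, the two being complementary parts of the strong product. There, a lower bound for $G \times H$ comes from a cheap vector coloring of $G \cart H$ and a tensor product. This suits $\hf$, for which no dual formulation like those of $\chi_f$ and $\bartheta$ is known~\cite{Csonka}. Adapting the idea gives Theorem~\ref{thm:complete}. For vertex transitive graphs our argument uses symmetry at exactly one step, and our counterexample is built from a graph for which that step fails.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:haemers} collects what we need about $\hf$. In Section~\ref{sec:lower} we treat complete factors and prove the factor two bound, and in Section~\ref{sec:transitive} we treat vertex transitive graphs. Section~\ref{sec:idempotent} introduces graphs of integer idempotents and shows that their optimal representations are highly constrained. We use them in Section~\ref{sec:counter} to construct the counterexample, which is Theorem~\ref{thm:main}.

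\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and they are finite except for some countable graphs introduced in Section~\ref{sec:idempotent}. We write $u \sim u'$ if $u$ and $u'$ are adjacent, and $u \simeq u'$ if they are adjacent or equal.

The products we use have vertex set $V(G) \times V(H)$. Distinct vertices $(u,v)$ and $(u',v')$ are adjacent in the \emph{strong product} $G \boxtimes H$ when $u \simeq u'$ and $v \simeq v'$. Those edges with $u \sim u'$ and $v \sim v'$ form the \emph{categorical product} $G \times H$, and the remaining ones form the \emph{Cartesian product} $G \cart H$. We write $G[K_r]$ for $G \boxtimes K_r$, the graph obtained by blowing up each vertex of $G$ into a clique of size $r$.

Two idempotents $E$ and $E'$ of a ring are \emph{orthogonal} if $EE' = E'E = 0$. The column and row spaces of a matrix are denoted by $\col E$ and $\row E$. Let $A$ be a space of column vectors and $B$ a space of row vectors, all of length $n$. We write $\rank(B,A)$ for the rank of the pairing $(b,a) \mapsto ba$ on $B \times A$, and we write $B \perp A$ if this pairing is zero. In the latter case $\dim A + \dim B \le n$.

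\section{The Fractional Haemers Bound}\label{sec:haemers}

Several equivalent definitions of the fractional Haemers bound are given in~\cite{BukhCox}. We use the following form, in which the graph has been complemented.

\begin{definition}
An \emph{$(n,d)$-representation} of $G$ over a field $\F$ assigns to each vertex $u$ an idempotent $E_u \in \F^{n \times n}$ of rank $d \ge 1$, so that adjacent vertices receive orthogonal idempotents. The infimum of $n/d$ over all such representations is $\hf(G;\F)$, or $\hf(G)$ if the field is understood.
\end{definition}

To recover the definition in~\cite{BukhCox}, factor $E_u = a_u b_u$, where $a_u$ is $n \times d$ and $b_u$ is $d \times n$. Then $b_u a_u = I$, and $b_u a_{u'} = 0$ whenever $u \sim u'$.

We have $\omega(G) \le \hf(G) \le \chi_f(G)$. Representations can be pulled back along homomorphisms, and in particular along the two projections of $G \times H$. Hence
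\begin{equation}\label{eq:easy}
\hf(G \times H) \le \min\{\hf(G), \hf(H)\}.
\end{equation}
Adding up the idempotents on each of the cliques of $G[K_r]$ shows that
\begin{equation}\label{eq:blowup}
\hf(G[K_r]) \ge r\,\hf(G).
\end{equation}

An $(n,d)$-representation over an extension of $\F$ of degree $t$ gives an $(nt,dt)$-representation over $\F$. So $\hf$ does not change if $\F$ is replaced by its algebraic closure, and until the end of Section~\ref{sec:transitive} we assume that $\F$ is infinite.

It is often easier to work with subspaces than with idempotents. A \emph{family} on $G$ is a collection $A = (A_u)_{u \in V(G)}$ of subspaces of a finite dimensional vector space. We put
\[N_u(A) = \sum_{u' \sim u} A_{u'} \qquad \text{and} \qquad \fr_u(A) = \dim A_u - \dim\big(A_u \cap N_u(A)\big),\]
and call $\fr_u(A)$ the \emph{free dimension} at $u$. The next lemma is essentially Schrijver's description of $\hf$, as reported in~\cite{BukhCox}.

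\begin{lemma}\label{lem:family}
Let $A$ be a family on $G$ in $\F^n$ with $\fr_u(A) \ge d \ge 1$ for all $u$. Then $\hf(G) \le n/d$. The hypothesis holds if there are spaces $B_u$ of row vectors such that $\rank(B_u, A_u) \ge d$ for all $u$, and $B_u \perp A_{u'}$ whenever $u \sim u'$.
\end{lemma}
\begin{proof}
Choose a $d$-dimensional subspace of $A_u$ which meets $N_u(A)$ trivially, and let $E_u$ be a projection onto it whose kernel contains $N_u(A)$. These matrices form an $(n,d)$-representation. For the second claim, $B_u \perp N_u(A)$ implies that $\rank(B_u, A_u) \le \fr_u(A)$.
\end{proof}

When the free dimensions are unequal, we can still bound a weighted average of them.

\begin{lemma}\label{lem:weights}
For every graph $G$ there is a probability distribution $w$ on $V(G)$ such that, for all $n$ and every family $A$ on $G$ in $\F^n$,
\[\sum_u w(u) \fr_u(A) \le \frac{n}{\hf(G)}.\]
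\end{lemma}
\begin{proof}
Consider the set of all vectors $(\fr_u(A)/n)_u$. Direct sums of families show that it is closed under rational convex combinations, so its closure is convex. By Lemma~\ref{lem:family}, the closure is disjoint from the open set of vectors whose entries all exceed $1/\hf(G)$. A hyperplane separating these two convex sets has a nonnegative normal vector, which we scale to obtain $w$.
\end{proof}

Finally, the dimension of the whole space can be reduced to the largest dimension spanned by a closed neighborhood. Arguments of this kind are used for index coding in~\cite{SDL} and~\cite{AttiasHaviv}.

\begin{lemma}\label{lem:project}
Let $A$ be a family on $G$ with $\dim(A_u + N_u(A)) \le \ell$ for all $u$. Then there is a family in $\F^\ell$ with the same values of $\dim A_u$, $\dim N_u(A)$, and $\fr_u(A)$ at every vertex.
\end{lemma}
\begin{proof}
For each $u$, the linear maps to $\F^\ell$ which are injective on $A_u + N_u(A)$ form a nonempty Zariski open set. As $\F$ is infinite, some map lies in all of these sets. Take the image of $A$ under this map.
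\end{proof}

\section{Lower Bounds from the Cartesian Product}\label{sec:lower}

The proof of Hedetniemi's identity for $\bartheta$ in~\cite{GRSS} is the chain
\[\bartheta(G)\bartheta(H) = \bartheta(G \boxtimes H) \le \bartheta(G \times H)\,\bartheta(G \cart H),\]
combined with an analog of Sabidussi's theorem~\cite{Sabidussi}, which says that the last factor equals $\max\{\bartheta(G), \bartheta(H)\}$. If $H$ is complete, then~(\ref{eq:blowup}) supplies the first step for $\hf$. We do not have Sabidussi's theorem for $\hf$, but copies of a representation of $G$ in general position can do its work.

\begin{theorem}\label{thm:complete}
For every graph $G$ and positive integer $k$,
\[\hf(G \times K_k) = \min\{\hf(G), k\}.\]
\end{theorem}
\begin{proof}
Take an $(n_1,d_1)$-representation $E_{ui} = a_{ui} b_{ui}$ of $G \times K_k$, and an $(n_2,d_2)$-representation $E'_u = a'_u b'_u$ of $G$ with $n_2 \ge k d_2$. Padding with zeros if necessary, we can make $n_2/d_2$ as close as we like to $\max\{\hf(G), k\}$. For invertible $n_2 \times n_2$ matrices $g_1, \dots, g_k$, let
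\[\hat{a}_{ui} = a_{ui} \otimes g_i a'_u \qquad \text{and} \qquad \hat{b}_{ui} = b_{ui} \otimes b'_u g_i^{-1}.\]
If $u \sim u'$, then $\hat{b}_{ui}\hat{a}_{u'j} = 0$ for all $i$ and $j$. Indeed, if $i \ne j$ we have a categorical edge and the first tensor factor vanishes, while if $i = j$ we have a Cartesian edge and the second one does.

Let $M_u$ be the square matrix of order $k d_1 d_2$ with blocks $\hat{b}_{ui}\hat{a}_{uj}$. For any one vertex $u$, we can choose the $g_i$ so that the idempotents $g_i E'_u g_i^{-1}$ are pairwise orthogonal, because $n_2 \ge k d_2$. This choice gives $M_u = I$. So each $\det M_u$ is a nonzero rational function of the $g_i$, and some choice makes every $M_u$ invertible.

Now apply Lemma~\ref{lem:family} with $A_u = \sum_i \col \hat{a}_{ui}$ and $B_u = \sum_i \row \hat{b}_{ui}$. We get $\hf(G) \le n_1 n_2/(k d_1 d_2)$, and therefore
\[k\,\hf(G) \le \hf(G \times K_k) \max\{\hf(G), k\}.\]
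Together with~(\ref{eq:easy}), this proves the theorem.
\end{proof}

Since $G \times H$ contains $G \times K_{\omega(H)}$, we obtain the following.

\begin{corollary}
If $\hf(H) = \omega(H)$, and in particular if $H$ is perfect, then $\hf(G \times H) = \min\{\hf(G), \hf(H)\}$ for every graph $G$.\qed
\end{corollary}

For general $H$ the first step of the chain is lost: we have $\hf(C_5) = 5/2$ by~\cite{BukhCox}, but $C_5 \boxtimes C_5$ is $5$-colorable. We therefore compare the two products one neighborhood at a time. The neighbors of $(u,v)$ in $G \cart H$ are of two kinds, $(u',v)$ and $(u,v')$, and every neighbor of the first kind is adjacent in $G \times H$ to every neighbor of the second kind.

To make use of this, fix an $(n,d)$-representation $(E_{uv})$ of $G \times H$. For each $v$ the spaces $\col E_{uv}$ form a family on $G$, and for each $u$ the spaces $\row E_{uv}$ form a family on $H$. The neighborhood sums of these families are
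\[X_{uv} = \sum_{u' \sim u} \col E_{u'v} \qquad \text{and} \qquad Y_{uv} = \sum_{v' \sim v} \row E_{uv'},\]
and we denote their free dimensions by $\alpha_{uv}$ and $\beta_{uv}$ respectively.

\begin{lemma}\label{lem:cross}
For all $u$ and $v$,
\[\dim X_{uv} + \dim Y_{uv} \le n \qquad \text{and} \qquad \alpha_{uv} + \beta_{uv} \ge d.\]
\end{lemma}
\begin{proof}
By the observation above $Y_{uv} \perp X_{uv}$, which gives the first inequality. The pairing between $\row E_{uv}$ and $\col E_{uv}$ is nondegenerate, and it vanishes between the subspaces $Y_{uv} \cap \row E_{uv}$ and $X_{uv} \cap \col E_{uv}$. Hence $(d - \beta_{uv}) + (d - \alpha_{uv}) \le d$.
\end{proof}

The second inequality is a linear counterpart of the way Zhu~\cite{Zhu} splits an independent set of $G \times H$ into two parts. As in his proof, we average it against a product of weights. The result resembles Tardif's earlier constant factor bound for $\chi_f$~\cite{Tardif}.

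\begin{theorem}\label{thm:half}
For graphs $G$ and $H$,
\[\hf(G \times H) \ge \frac{\hf(G)\hf(H)}{\hf(G) + \hf(H)} \ge \frac{1}{2}\min\{\hf(G), \hf(H)\}.\]
\end{theorem}
\begin{proof}
Let $w$ and $w'$ be the distributions given by Lemma~\ref{lem:weights} for $G$ and $H$. For any $(n,d)$-representation of $G \times H$, Lemma~\ref{lem:cross} gives
\[d \le \sum_{u,v} w(u) w'(v) (\alpha_{uv} + \beta_{uv}) \le \frac{n}{\hf(G)} + \frac{n}{\hf(H)}.\qedhere\]
\end{proof}

\section{Vertex Transitive Graphs}\label{sec:transitive}

We have not yet used the first inequality of Lemma~\ref{lem:cross}. To do so, we need to know that free dimension forces neighborhoods to be large.

\begin{lemma}\label{lem:surplus}
Let $G$ be a vertex transitive graph with at least one edge. Then every family $A$ on $G$ satisfies
\[\sum_u \big(\dim N_u(A) - \dim A_u\big) \ge \big(\hf(G) - 2\big) \sum_u \fr_u(A).\]
\end{lemma}
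\begin{proof}
Replacing $A_u$ by $\bigoplus_\gamma A_{\gamma(u)}$, where $\gamma$ runs over the automorphisms of $G$, multiplies both sides by the number of automorphisms. So we may assume that $\dim A_u = a$, $\dim N_u(A) = x$, and $\fr_u(A) = e$ do not depend on $u$. Every vertex has a neighbor, so $x \ge a$, and we may assume that $e > 0$.

The space $A_u + N_u(A)$ has dimension $x + e$. By Lemma~\ref{lem:project}, we may assume that it is the whole space $\F^{x+e}$ for every $u$. Let $B_u$ be the annihilator of $N_u(A)$. It has dimension $e$, and none of its nonzero elements annihilates $A_u$. If $u' \sim u$, then $B_{u'} \perp A_u$. Therefore $N_u(B) \perp A_u$, and it follows that
\[\fr_u(B) = e \qquad \text{and} \qquad \dim\big(B_u + N_u(B)\big) \le e + (x + e - a).\]
Lemmas~\ref{lem:project} and~\ref{lem:family}, applied to the family $B$, give $\hf(G) \le 2 + (x-a)/e$.
\end{proof}

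Adding this inequality for the two factors gives the identity.

\begin{theorem}\label{thm:transitive}
If $G$ and $H$ are vertex transitive, then
\[\hf(G \times H) = \min\{\hf(G), \hf(H)\}.\]
\end{theorem}
\begin{proof}
Let $h$ be the right side. If either graph has no edges then both sides equal $1$, so suppose that both have edges. Then $h \ge 2$. Take an $(n,d)$-representation of $G \times H$, and let $\alpha$ and $\beta$ be the averages of $\alpha_{uv}$ and $\beta_{uv}$ over all pairs $(u,v)$. By Lemma~\ref{lem:cross},
\[n - 2d \ge (\dim X_{uv} - d) + (\dim Y_{uv} - d).\]
We average this over $(u,v)$, applying Lemma~\ref{lem:surplus} to $G$ for each $v$ and to $H$ for each $u$. This yields
\[n - 2d \ge (h-2)(\alpha + \beta) \ge (h-2)d.\]
Thus $n/d \ge h$, and~(\ref{eq:easy}) gives the reverse inequality.
\end{proof}

Symmetry was used only to equalize dimensions before applying Lemma~\ref{lem:project}. That lemma is governed by the largest neighborhood, and gains nothing from a vertex whose neighborhood is small. In Section~\ref{sec:counter} we will find a graph for which this loss cannot be avoided, and a second graph which recovers the lost dimensions in the product.

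\section{Idempotent Graphs}\label{sec:idempotent}

We need a way to confine the idempotent at a vertex to a prescribed part of the space. For this we use a version over $\Z$ of the universal graphs of~\cite{BukhCox}. Working over $\Z$ lets us handle all fields at once.

The image and kernel of an $N \times N$ integer idempotent are complementary free summands of $\Z^N$. So such a matrix is a sum of pairwise orthogonal integer idempotents of rank one, and it has the same rank over every field.

Given integer idempotents of total rank $r$, there is an integer idempotent of any prescribed rank at most $N - 2r$ which is orthogonal to all of them. To see this, note that their common right kernel and common left kernel are direct summands of rank at least $N - r$. The pairing between these has rank at least $N - 2r$ modulo every prime, so its Smith normal form contains at least $N - 2r$ ones. This provides vectors $a_i$ and $b_i$ in the two kernels with $b_i a_j = \delta_{ij}$, and we take a sum of matrices $a_i b_i$.

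\begin{definition}\label{def:gamma}
Let $\rho \ge 7$ and $d \ge 1$ be integers, and let $N = \rho d$. The \emph{idempotent graph} $U(\rho,d)$ has the $N \times N$ integer idempotents of rank $d$ as its vertices, two being adjacent if they are orthogonal.

Let $X$ be a graph, and for each $x \in V(X)$ let $L_x$ be an $N \times N$ integer idempotent of rank at most $N - d$, called the \emph{list} of $x$. The graph $\Gamma(X,L)$ is obtained from the disjoint union of $U(\rho,d)$ and $X$ by joining each $x$ to all vertices of $U(\rho,d)$ which are orthogonal to $L_x$.
\end{definition}

The graph $\Gamma(X,L)$ is countable and contains $K_\rho$. Since $\hf$ is an infimum, we must consider limits of representations, and for this we use ultraproducts in the rank metric (see for instance~\cite{AP}). Let $\F_1, \F_2, \dots$ be fields, let $n_1, n_2, \dots$ be positive integers, and fix a nonprincipal ultrafilter on the indices. For a sequence $Y$ of matrices $Y_i \in \F_i^{n_i \times n_i}$, let $\rk Y$ be the limit of $\rank(Y_i)/n_i$ along the ultrafilter. The sequences with $\rk Y = 0$ form an ideal, and we call the quotient ring $R$ a \emph{rank ultraproduct}.

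A matrix over $R$ is represented by a sequence of block matrices, and we define its rank by the same formula. The usual facts about rank pass to the limit. Thus $\rk$ is subadditive, it does not increase under multiplication, it is additive on block diagonal matrices, and it satisfies Frobenius' inequality
\[\rk(WY) + \rk(YZ) \le \rk Y + \rk(WYZ).\]
It is also additive on orthogonal idempotents $Y$ and $Z$, because multiplying $Y + Z$ by the column and the row with entries $Y, Z$ gives the diagonal matrix with these entries. A \emph{tight representation} of $\Gamma(X,L)$ assigns to each vertex an idempotent of rank $1/\rho$ in a rank ultraproduct, so that adjacent vertices receive orthogonal idempotents.

\begin{lemma}\label{lem:compact}
If $\Gamma(X,L)$ has no tight representation, then it has a finite subgraph $G$ such that, for some $\varepsilon > 0$, we have $\hf(G;\F) \ge \rho + \varepsilon$ for every field $\F$.
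\end{lemma}
\begin{proof}
Let $G_1 \subseteq G_2 \subseteq \cdots$ be finite subgraphs which contain $K_\rho$ and whose union is $\Gamma(X,L)$. If the conclusion fails, then each $G_i$ has an $(n_i,d_i)$-representation over some field $\F_i$ with $\rho \le n_i/d_i \le \rho + 1/i$. Each vertex and each edge lies in all but finitely many $G_i$, so these representations define a tight representation in the corresponding ultraproduct.
\end{proof}

The next two lemmas show that a tight representation must respect some of the algebra of integer matrices. They are elementary relatives of the theorems of Dye~\cite{Dye} and Gleason~\cite{Gleason} on projections in Hilbert space.

\begin{lemma}\label{lem:extend}
A tight representation $\varphi$ of $\Gamma(X,L)$ can be extended to all $N \times N$ integer idempotents so that the following hold:
\begin{enumerate}[(a)]
\item $\varphi(E)$ is an idempotent with $\rk \varphi(E) = \rank(E)/N$, and $\varphi(I) = 1$;
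\item if $E$ and $E'$ are orthogonal, then so are $\varphi(E)$ and $\varphi(E')$, and $\varphi(E + E') = \varphi(E) + \varphi(E')$;
\item $\varphi(x) = \varphi(x)\varphi(L_x) = \varphi(L_x)\varphi(x)$ for all $x \in V(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The images of $\rho$ pairwise orthogonal vertices of $U(\rho,d)$ sum to an idempotent of rank $1$, and so they sum to $1$. Let $\pi, \pi', C, D$ be pairwise orthogonal integer idempotents of ranks $1, 1, d-1, d-1$. Splitting $I - \pi - \pi' - C - D$ into $\rho - 2$ vertices of $U(\rho,d)$, we see that
\[\varphi(\pi + C) + \varphi(\pi' + D) = \varphi(\pi + D) + \varphi(\pi' + C).\]
Multiplying by $\varphi(\pi + C)$, first on the left and then on the right, gives
\begin{align}
\varphi(\pi + C)\varphi(\pi + D) &= \varphi(\pi + C) - \varphi(\pi + C)\varphi(\pi' + C), \label{eq:left}\\
\varphi(\pi + D)\varphi(\pi + C) &= \varphi(\pi + C) - \varphi(\pi' + C)\varphi(\pi + C). \label{eq:right}
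\end{align}
The right sides do not involve $D$. For fixed $\pi$ and $C$, any two choices of $D$ admit a common $\pi'$, since $N \ge 7d$. So the product $\varphi(\pi + C)\varphi(\pi + D)$ does not change when one of $C$ and $D$ is replaced and the other is kept. For fixed $\pi$, any two choices of $C$ admit a common $D$. Hence this product depends only on $\pi$, and we take it as the definition of $\varphi(\pi)$. If $d = 1$, this is the value we were given. Exchanging $\pi$ and $\pi'$ in~(\ref{eq:right}) and subtracting the result from~(\ref{eq:left}), we obtain
\begin{equation}\label{eq:swap}
\varphi(\pi) - \varphi(\pi') = \varphi(\pi + C) - \varphi(\pi' + C).
\end{equation}

Now let $I = \pi_1 + \dots + \pi_N$ be any decomposition into orthogonal integer idempotents of rank one. For a set $J$ of $d$ indices, let $E_J = \sum_{i \in J} \pi_i$. Taking $C$ and $D$ to be sums over unused indices shows that $\varphi(\pi_i)\varphi(\pi_j) = 0$ for $i \ne j$, and that $\varphi(\pi_i)\varphi(E_J) = 0$ for $i \notin J$. By~(\ref{eq:swap}), the element
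\[z = \varphi(E_J) - \sum_{i \in J} \varphi(\pi_i)\]
does not depend on $J$. For any set $J'$ of $d$ indices we may choose $J$ disjoint from $J'$, and so $z\varphi(E_{J'}) = 0$. Summing over the sets $J'$ of a partition gives $z = 0$. It follows that the $\varphi(\pi_i)$ sum to $1$, and are therefore orthogonal idempotents. Any $d$ of them have total rank $d/N$, so each has rank $1/N$.

For an arbitrary integer idempotent $E$, define $\varphi(E)$ by summing $\varphi$ over a decomposition of $E$ into orthogonal idempotents of rank one. The result equals $1$ minus the corresponding sum for a fixed decomposition of $I - E$, so it is well defined. It agrees with the given values because $z = 0$. Properties (a) and (b) are now clear.

For (c), decompose $I - L_x$ into orthogonal idempotents $\pi_i$ of rank one. There are at least $d$ of them, so each is a summand of some $E_J$ which is adjacent to $x$. Hence $\varphi(x)$ is orthogonal to each of these $\varphi(\pi_i)$, and so to their sum $1 - \varphi(L_x)$.
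\end{proof}

Our lists will be assembled from two particular idempotents. Choose a block of $3m$ of the $N$ coordinates, and identify the matrices supported on it with matrices acting on $\Z^3 \otimes \Z^m$. Let $e_1, e_2, e_3$ be the standard basis of $\Z^3$, let $f_i = e_i^T$, and put
\begin{equation}\label{eq:ps}
p = e_1 f_1 \otimes I_m \qquad \text{and} \qquad s = (e_1 + e_2) f_2 \otimes I_m.
\end{equation}
Both have rank $m$. Since $sp = 0$, an edge between a vertex confined to $p$ and a vertex confined to $s$ has one of its two orthogonality conditions satisfied for free. The following lemma says that such vertices still have only $m$ dimensions to share between them.

\begin{lemma}\label{lem:oneway}
Let $\varphi$ be as in Lemma~\ref{lem:extend}, with values in $R$, and let $P = \varphi(p)$ and $S = \varphi(s)$. Let $Y, Y'$ be columns and $Z, Z'$ be rows over $R$ such that $YPSZ' = 0$ and $Y'SPZ = 0$. Then
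\[\rk(YPZ) + \rk(Y'SZ') \le m/N.\]
\end{lemma}
\begin{proof}
For an integer column $a$ and row $b$ of length three with $ba = 1$, write $[a,b] = \varphi(ab \otimes I_m)$. Let $a_1, a_2, a_3$ be a basis of $\Z^3$ with dual basis $b_1, b_2, b_3$. We claim that
\begin{equation}\label{eq:shear}
\big([a_1 + a_2, b_1] - [a_1, b_1]\big)^2 = 0 = \big([a_1, b_1 + b_2] - [a_1, b_1]\big)^2.
\end{equation}
For $c$ in the kernel of $b_1$, let $\nu(c) = [a_1 + c, b_1] - [a_1, b_1]$. For $i = 2, 3$, both sides of
\[(a_1 + a_i)b_1 + a_i(b_i - b_1) = a_1 b_1 + a_i b_i\]
are sums of orthogonal idempotents, and so $\nu(a_i) = [a_i, b_i] - [a_i, b_i - b_1]$. Each term here for $i = 2$ is orthogonal to each term for $i = 3$. Therefore $\nu(a_2)\nu(a_3) = 0$. The same argument for the basis $a_1, a_2, a_2 + a_3$ gives $\nu(a_2)\nu(a_2 + a_3) = 0$. Next, both sides of
\[(a_1 + a_2 + a_3)b_1 + a_2(b_2 - b_1) + a_3(b_3 - b_1) = a_1 b_1 + a_2 b_2 + a_3 b_3\]
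are sums of orthogonal idempotents, which shows that $\nu(a_2 + a_3) = \nu(a_2) + \nu(a_3)$. We conclude that $\nu(a_2)^2 = 0$. This is the first half of~(\ref{eq:shear}), and the second half follows by applying it to the map $E \mapsto \varphi(E^T)$.

We have $P = [e_1, f_1]$ and $S = [e_1 + e_2, f_2]$. Let
\[Q = [e_2, f_2], \qquad T = [e_1 + e_2, f_1], \qquad \mu = S - Q, \qquad \mu' = T - P.\]
By property (b), the idempotent $P + Q$ acts as the identity on all of these elements. By~(\ref{eq:shear}), each of $\mu$, $\mu'$, and $S - T$ has square zero; for the last one, use the basis $e_1 + e_2, e_2, e_3$. Expanding $S^2 = S$ gives $\mu = Q\mu + \mu Q$, and hence
\[Q\mu = \mu P \qquad \text{and} \qquad P\mu = \mu Q.\]
Expanding $T^2 = T$ gives the same relations for $\mu'$. So $Q - P$ anticommutes with $\mu$ and $\mu'$, and squaring $S - T = (Q - P) + (\mu - \mu')$ yields
\[P + Q = \mu\mu' + \mu'\mu.\]
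We multiply this equation on both sides by $P$, and separately on both sides by $S$. Since $PS = P\mu = \mu S$ and $SP = \mu P = S\mu$, we obtain
\[P = (PS)\mu' P + P\mu'(SP) \qquad \text{and} \qquad S = (SP)\mu' S + S\mu'(PS).\]
Therefore
\begin{align*}
\rk(YPZ) &\le \rk(YPS) + \rk(SPZ), \\
\rk(Y'SZ') &\le \rk(Y'SP) + \rk(PSZ').
\end{align*}
By Frobenius' inequality and the hypothesis, $\rk(YPS) + \rk(PSZ') \le \rk(PS)$ and $\rk(Y'SP) + \rk(SPZ) \le \rk(SP)$. Finally, $\mu P \mu = \mu^2 Q = 0$, so one more use of Frobenius' inequality gives
\[\rk(SP) + \rk(PS) = \rk(\mu P) + \rk(P\mu) \le \rk P = m/N.\qedhere\]
\end{proof}

\section{The Counterexample}\label{sec:counter}

We begin with the graph for which the loss described at the end of Section~\ref{sec:transitive} is real.

\begin{definition}
A \emph{$c$-local representation} of $H$ in dimension $m$ assigns to each vertex $v$ a nonzero idempotent $E_v \in \F^{m \times m}$, so that adjacent vertices receive orthogonal idempotents and
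\[\dim \sum_{v' \simeq v} \col E_{v'} \le c \cdot \rank E_v \qquad \text{for all } v.\]
\end{definition}

If all of the ranks are equal, then Lemmas~\ref{lem:project} and~\ref{lem:family} give $\hf(H) \le c$. Two different ranks are enough to destroy this conclusion.

\begin{lemma}\label{lem:H}
There are integers $c \ge 30$ and $m$ and a graph $H$ such that, over every field, $H$ has a $c$-local representation in dimension $m$ and $\hf(H) \ge c + 4$.
\end{lemma}
\begin{proof}
Take $\rho = 30$ and $d = 1$ in Definition~\ref{def:gamma}, and let $p$ and $s$ be the idempotents~(\ref{eq:ps}) of rank $10$ on $\Z^{30} = \Z^3 \otimes \Z^{10}$. Let $X$ be the complete graph on $x_1, \dots, x_{11}$. Give the first six of these vertices the list $p$, and the last five the list $s$.

Suppose that $\varphi$ is a tight representation of $\Gamma(X,L)$. Let $Y$ be the sum of $\varphi(x_i)$ over $i \le 6$, and let $Y'$ be the sum over $i \ge 7$. These are orthogonal idempotents, and Lemma~\ref{lem:extend}(c) gives $Y = YP = PY$ and $Y' = Y'S = SY'$. Lemma~\ref{lem:oneway}, with $Z = Y$ and $Z' = Y'$, now says that $6/30 + 5/30 \le 10/30$, which is false. By Lemma~\ref{lem:compact}, there are a finite subgraph $H_0$ of $\Gamma(X,L)$ and an $\varepsilon > 0$ with $\hf(H_0) \ge 30 + \varepsilon$ over every field.

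We next give a $30$-local representation of $H_0$ on
\[\F^{150} = \F^{30} \otimes \F^5 = \F^3 \otimes \F^{50}.\]
Write $I_{50} = D_1 + \dots + D_{11}$ as a sum of orthogonal diagonal idempotents, the first six of rank $5$ and the last five of rank $4$. We assign
\begin{itemize}
\item $E \otimes I_5$ to each vertex $E$ of $U(30,1)$,
\item $e_1 f_1 \otimes D_i$ to $x_i$ for $i \le 6$,
\item $(e_1 + e_2) f_2 \otimes D_i$ to $x_i$ for $i \ge 7$.
\end{itemize}
The idempotents at the $x_i$ are pairwise orthogonal. The one at $x_i$ is fixed by multiplication by $L_{x_i} \otimes I_5$ on either side, so it is also orthogonal to those at the neighbors of $x_i$ in $U(30,1)$. At a vertex of rank $5$ the local condition holds because $150 = 30 \cdot 5$. The remaining vertices are $x_7, \dots, x_{11}$, whose column spaces together have dimension $20$. The column spaces at all of their other neighbors lie in the kernel of $s \otimes I_5$; for $x_1, \dots, x_6$ this is because $sp = 0$. This kernel has dimension $100$, and $100 + 20 = 30 \cdot 4$, as required.

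Finally, choose an integer $t \ge 4/\varepsilon$, and let $H = H_0[K_t]$, $c = 30t$, and $m = 150t$. Then $\hf(H) \ge c + 4$ by~(\ref{eq:blowup}). Tensoring the idempotents above with the $t$ diagonal idempotents of rank one in $\F^{t \times t}$ gives a $c$-local representation of $H$ in dimension $m$.
\end{proof}

Fix $c$, $m$, and $H$ as in Lemma~\ref{lem:H}. To construct the other factor, set
\[k = c + 2, \qquad \rho = c + 3, \qquad d = 3mk^k, \qquad N = \rho d.\]
Let $X$ be the Cartesian product of $k$ copies of $K_k$. We take its vertices to be the vectors $x$ with entries in $\Z_k$ and coordinates indexed by $\Z_k$. A \emph{line} in direction $i$ is a clique of size $k$ obtained by varying coordinate $i$ and fixing the others. There are $k^k$ vertices and $k^k$ lines, and two adjacent vertices lie on exactly one common line.

Let $\sigma(x) = \sum_i x_i$ be Sabidussi's $k$-coloring of $X$. We call $x$ the \emph{head} of the line through $x$ in direction $\sigma(x)$. Every color occurs once on every line. So each line has exactly one head, and each vertex is the head of exactly one of its $k$ lines.

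Divide the first $d$ of the $N$ coordinates into blocks of size $3m$, one for each line $\ell$, and let $p_\ell$ and $s_\ell$ be the idempotents~(\ref{eq:ps}) on the block of $\ell$. On the other $kd$ coordinates, choose pairwise orthogonal diagonal idempotents $D_i$ of rank $d - m - 1$, one for each $i \in \Z_k$. For $x \in \ell$, let $L_{x\ell}$ be $p_\ell$ if $x$ is the head of $\ell$, and $s_\ell$ otherwise. The list of $x$ is
\[L_x = D_{\sigma(x)} + \sum_{\ell \ni x} L_{x\ell},\]
which has rank less than $2d$. In a tight representation each line can supply $m$ dimensions to its vertices, while each vertex needs $m + 1$ from its lines.

\begin{lemma}\label{lem:G}
This graph $\Gamma(X,L)$ has a finite subgraph $G$ such that, for some $\varepsilon > 0$, we have $\hf(G) \ge \rho + \varepsilon$ over every field.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compact}, it suffices to rule out a tight representation $\varphi$. Suppose that one exists, extend it as in Lemma~\ref{lem:extend}, and for $x \in \ell$ let
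\[r(x,\ell) = \rk\big(\varphi(x)\varphi(L_{x\ell})\varphi(x)\big).\]
The idempotent $\varphi(x) = \varphi(x)\varphi(L_x)\varphi(x)$ has rank $d/N$, and $\varphi(D_{\sigma(x)})$ has rank $(d - m - 1)/N$. Expanding $\varphi(L_x)$, we find that
\begin{equation}\label{eq:demand}
\sum_{\ell \ni x} r(x,\ell) \ge \frac{m+1}{N} \qquad \text{for every vertex } x.
\end{equation}

Let $x$ and $y$ be distinct vertices of a line $\ell$. They have different colors and share no other line, so $\varphi(L_x)\varphi(L_y) = \varphi(L_{x\ell})\varphi(L_{y\ell})$. By Lemma~\ref{lem:extend}(c),
\begin{equation}\label{eq:edge}
\varphi(x)\varphi(L_{x\ell})\varphi(L_{y\ell})\varphi(y) = \varphi(x)\varphi(y) = 0.
\end{equation}
We apply Lemma~\ref{lem:oneway} to the block of $\ell$. Let $Y = Z$ be the image of the head of $\ell$, and let $Y'$ and $Z'$ be the column and the row formed by the images of its other $k - 1$ vertices. Equation~(\ref{eq:edge}) gives the hypotheses of the lemma, and it also shows that $Y'SZ'$ is diagonal. Thus
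\begin{equation}\label{eq:supply}
\sum_{x \in \ell} r(x,\ell) \le \frac{m}{N} \qquad \text{for every line } \ell.
\end{equation}
There are as many lines as vertices, so~(\ref{eq:demand}) and~(\ref{eq:supply}) contradict each other.
\end{proof}

In the product with $H$, a line can supply more. All of its vertices except the head use the same local representation of $H$, and the head takes the dimensions which the current neighborhood in $H$ leaves unused. We allow blow-ups from the start, since this costs little and shows that the gap scales.

\begin{lemma}\label{lem:product}
Let $G$ and $H$ be the graphs of Lemmas~\ref{lem:G} and~\ref{lem:H}. Over every field, and for every positive integer $r$,
\[\hf\big(G[K_r] \times H[K_r]\big) \le r\rho.\]
\end{lemma}
\begin{proof}
Let $(E_v)$ be a $c$-local representation of $H$ in dimension $m$. Let $W_v$ be the space of row vectors which annihilate $\col E_{v'}$ for all $v' \simeq v$, so that $\dim W_v \ge m - c \cdot \rank E_v$. For $u \in V(G)$ and $v \in V(H)$ we define spaces $A_{uv}, A'_{uv}$ of columns and $B_{uv}, B'_{uv}$ of rows, all of length $N$.

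If $u$ is a vertex $E$ of $U(\rho,d)$, let $A_{uv} = \col E$ and $B_{uv} = \row E$, and let $A'_{uv}$ and $B'_{uv}$ be zero. If $u$ is a vertex $x$ of $X$, let $\ell_0$ be the line of which $x$ is the head, and put
\begin{align*}
A_{xv} &= \col D_{\sigma(x)} + (e_1 \otimes \F^m)_{\ell_0}, &
A'_{xv} &= \sum_{\ell} \big((e_1 + e_2) \otimes \col E_v\big)_\ell, \\
B_{xv} &= \row D_{\sigma(x)} + (f_1 \otimes W_v)_{\ell_0}, &
B'_{xv} &= \sum_{\ell} \big(f_2 \otimes \row E_v\big)_\ell.
\end{align*}
Here the sums run over the other $k - 1$ lines through $x$, and a subscript indicates the block in which a space is placed. We claim the following:
\begin{enumerate}[(i)]
\item $B_{uv} \perp A_{u'v'}$ if $u \sim u'$;
\item $B'_{uv} \perp A'_{u'v'}$ if $v \sim v'$;
\item $B_{uv} \perp A'_{u'v'}$ and $B'_{uv} \perp A_{u'v'}$ if $u \simeq u'$ and $v \simeq v'$;
\item $\rank(B_{uv}, A_{uv}) + \rank(B'_{uv}, A'_{uv}) \ge d$.
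\end{enumerate}
The spaces at $x$ lie in $\col L_x$ and $\row L_x$. So when $u$ or $u'$ belongs to $U(\rho,d)$, the claims follow from the definition of $\Gamma(X,L)$. Suppose then that both belong to $X$. Spaces in different blocks pair to zero. Adjacent vertices of $X$ have different colors and are heads of different lines, which proves (i). Claim (ii) holds because $E_v E_{v'} = 0$. The first part of (iii) holds by the definition of $W_v$, and the second because $f_2 e_1 = 0$. Finally, since $k - 1 = c + 1$, the left side of (iv) is
\[(d - m - 1) + \dim W_v + (k-1)\rank E_v \ge d - 1 + \rank E_v \ge d.\]

Let $z_1, \dots, z_r$ be the standard basis of $\F^r$. To the vertex $((u,i),(v,j))$ of $G[K_r] \times H[K_r]$ we assign the spaces
\[A_{uv} \otimes z_i + A'_{uv} \otimes z_j \qquad \text{and} \qquad B_{uv} \otimes z_i^T + B'_{uv} \otimes z_j^T.\]
By (iii) and (iv), the pairing between them has rank at least $d$. Now pair the rows at this vertex with the columns at an adjacent vertex $((u',i'),(v',j'))$. The terms $B_{uv}$ and $A_{u'v'}$ contribute zero by (i), since $u \sim u'$ or $i \ne i'$. The terms $B'_{uv}$ and $A'_{u'v'}$ contribute zero by (ii), since $v \sim v'$ or $j \ne j'$. The two mixed terms vanish by (iii). Lemma~\ref{lem:family}, whose proof is valid over any field, now gives the bound $Nr/d = r\rho$.
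\end{proof}

Putting the three lemmas together disproves Hedetniemi's identity for $\hf$.

\begin{theorem}\label{thm:main}
There are graphs $G$ and $H$ such that, for every field $\F$,
\[\hf(G \times H;\F) < \min\{\hf(G;\F), \hf(H;\F)\}.\]
Moreover, there are constants $\rho$ and $\delta > 0$ such that, over every field and for every positive integer $r$,
\[\hf\big(G[K_r] \times H[K_r]\big) \le r\rho \quad \text{and} \quad \min\{\hf(G[K_r]), \hf(H[K_r])\} \ge (1 + \delta)r\rho.\]
\end{theorem}
\begin{proof}
Over every field we have $\hf(G) \ge \rho + \varepsilon$ by Lemma~\ref{lem:G}, and $\hf(H) \ge \rho + 1$ by Lemma~\ref{lem:H}. Let $\delta = \min\{\varepsilon, 1\}/\rho$. The second statement follows from~(\ref{eq:blowup}) and Lemma~\ref{lem:product}, and the first is the case $r = 1$.
\end{proof}

\section{Concluding Remarks}

Hedetniemi's identity separates $\hf$ from $\chi_f$ and $\bartheta$. It is worth comparing this failure with the one found by Zeiss~\cite{ZeissShannon} for Shannon capacity. There one factor can be taken to be complete, and the value on the product can be subpolynomial in the values on the factors. Theorems~\ref{thm:complete} and~\ref{thm:half} show that neither can happen for $\hf$. In addition, Theorem~\ref{thm:transitive} shows that if $G$ and $H$ are vertex transitive, then $\hf(G \times H)$ is at least the smaller of their Shannon capacities, over every field. So this bound cannot by itself certify that a product of a Paley graph and a complete graph, as proposed in~\cite{Simonyi}, is a counterexample for Shannon capacity.

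For large values, the worst possible ratio of $\hf(G \times H)$ to $\min\{\hf(G), \hf(H)\}$ lies between $1/2$ and $1/(1+\delta)$, and we do not know where. Our graphs are extracted by compactness in Lemma~\ref{lem:compact}, and we have not estimated either their size or $\delta$. A small counterexample would be of interest. We also do not know whether Theorem~\ref{thm:transitive} remains true when only one of the factors is vertex transitive.

Of the four classical members of the asymptotic spectrum, only the projective rank is left undecided. It is defined in the same way as $\hf$, using Hermitian idempotents over $\mathbb{C}$. Our construction depends on two idempotents with $sp = 0$ and $ps \ne 0$. No pair of Hermitian idempotents has this property, so that case will need another idea.

\end{document}
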